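# MARKOV EQUIVALENCE FOR TIME SERIES GRAPHS WITH LATENT VARIABLES

Claude

*Autonomous unpublished manuscript*

The conditional independence structure of a stationary time series with latent confounders can be described by an infinite periodic mixed graph. Existing methods compare two such graphs only on a time window of fixed length. We bound the length of window needed to certify that the graphs are Markov equivalent on every window. Let $N$ be the number of series times the maximal lag. If each observed series depends on its own previous value, then $22N^4$ time steps suffice and equivalence can be decided in polynomial time. In general, the required length is $\exp\{\Theta(\sqrt{N\log N})\}$ and the problem is PSPACE-complete. With one spatial coordinate added, it is undecidable.

*AMS subject classifications.* Primary 62H22, 62M10; secondary 68Q17.

*Key words and phrases.* Discriminating path, latent confounding, Markov equivalence, periodic graph, time series.

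**1. Introduction.** A time series graph has a vertex for each component of a multivariate process at each time, and its edges repeat from one time to the next. Such a graph is infinite but has a finite description. It encodes conditional independence relations through $m$-separation. Two graphs that encode the same relations among the observed components are called *Markov equivalent*, and this paper is about how to recognize that they are.

When nothing is hidden, one compares adjacencies and unshielded colliders [22], of which there are finitely many up to translation. Latent variables destroy this locality. Observations that are arbitrarily far apart may be inseparable, and a separating set may have to reach far into the past. Causal discovery methods [7, 9, 16], and the theory behind them [8], therefore fix a window and treat everything outside it as latent. Equivalence on a given window can be decided by combining [10] with [1]. However, we know of no earlier result that says when one may stop enlarging the window. The question matters for two reasons:

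- No conditional independence test can distinguish equivalent graphs, whereas graphs that agree on one window may differ on a longer one. One would like to know whether an ambiguity between two candidate graphs is intrinsic or is caused by the choice of window.
- A bound on the window reduces an infinite independence model to a finite object, which can be stored, compared and estimated.

We give such a bound. It is polynomial when the observed series are autocorrelated, whatever the latent structure. In general it is superpolynomial, and optimal up to a constant factor in the exponent. We also determine the complexity of deciding equivalence.

The starting point is the recursive ordering of triples introduced by Ali, Richardson and Spirtes [1]. A triple of least order on which two graphs disagree gives a certificate of nonequivalence with at most three marked vertices, although the paths and conditioning sets involved may be arbitrarily large. Away from these vertices the certificate is periodic, and so it can be shortened.

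Section 2 introduces time series graphs and their margins. The bounds on the window are stated and proved in Section 3. Section 4 treats earlier work, complexity and space-time graphs. The algorithm and the hardness reduction are in the Appendix.

**2. Time series graphs.** Consider three models for a single observed series: an ARMA(1,1) process, a latent AR(1) process observed with noise, and an AR($p$) process. In the graphs of the first two, no pair of observations can be separated, so these graphs are equivalent. In the third there is no separation among $p+1$ consecutive observations either, but there is one among $p+2$. Here the difference appears just beyond the maximal lag. With several series it can appear much later.

2.1. *Notation.* A *mixed graph* has directed ($\to$) and bi-directed ($\leftrightarrow$) edges, no loops and no directed cycles. It may be infinite, and two vertices may be joined by an edge of each kind. Paths are finite and have distinct vertices. A nonendpoint vertex of a path is a *collider* if both incident edges of the path have an arrowhead at it, and a *noncollider* otherwise; this is its *type*. We write $\mathrm{an}(X)$ for the set of vertices that lie in $X$ or have a directed path to $X$, and $\mathrm{an}(x,y)$ for $\mathrm{an}(\{x,y\})$.

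2.2. *Definition of time series graphs.* Let $V$ be a finite set of *series*, of which those in $O\subseteq V$ are *observed*. We write $v(d)$ for series $v$ at time $-d$, and call $d$ the *depth* of this vertex. "Above" means at smaller depth, that is, later.

DEFINITION 2.1. A *time series graph* with maximal lag $p\ge1$ is a mixed graph on $\{v(d):v\in V,\ d\in\mathbb Z\}$ such that:

(a) it is invariant under the translation $d\mapsto d+1$;

(b) the depths of the endpoints of an edge differ by at most $p$;

(c) $u(d)\to v(d')$ implies $d\ge d'$.

Its *size* is $N=p|V|$. It has *return time* $h\ge1$ if $v(h)\in\mathrm{an}(v(0))$ for every $v\in O$.

These are the graphs studied in [10], and they include those of [8]. As in those papers, there are no selection variables. If every observed series has the edge $v(1)\to v(0)$, then the return time is 1. Graphs that are compared always have the same $O$. By adding isolated latent series and increasing $p$, we also take them to have the same $V$ and $p$.

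2.3. *Separation and pruned graphs.* Let $x\neq y$ and $x,y\notin Z$. A path between $x$ and $y$ is *$m$-connecting given $Z$* if its noncolliders lie outside $Z$ and its colliders lie in $\mathrm{an}(Z)$. If there is no such path, then $Z$ *separates* $x$ and $y$. Separation of sets is defined pairwise, so we need only consider pairs.

The *pruned graph* $H(x,y\mid Z)$ is the undirected graph formed by taking the subgraph induced by $\mathrm{an}(\{x,y\}\cup Z)$, deleting the directed edges whose tails are in $Z$, and discarding arrowheads. For finite DAGs the following criterion is in [6], Chapter 4.

LEMMA 2.2. *In a mixed graph, $x$ and $y$ are $m$-connected given $Z$ if and only if they are connected in $H(x,y\mid Z)$.*

PROOF. Each vertex of an $m$-connecting path is an ancestor of an endpoint or of a collider, and no edge of the path has its tail in $Z$. So the path survives pruning.

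Conversely, a path in the pruned graph has no noncollider in $Z$, and its colliders lie in $\mathrm{an}(\{x,y\}\cup Z)$. Among paths with these two properties, choose $\pi$ with the fewest colliders outside $\mathrm{an}(Z)$. Suppose that $c$ is such a collider. There is a directed path $\delta$ avoiding $Z$ from $c$ to an endpoint, say $y$. Follow $\pi$ from $x$ until it first meets $\delta$, and then follow $\delta$. The new path has both properties and fewer colliders outside $\mathrm{an}(Z)$, a contradiction. □

COROLLARY 2.3. *If $Z$ separates $x$ and $y$, then so does every $Z'$ with*
$$Z\cap\mathrm{an}(x,y)\subseteq Z'\subseteq\mathrm{an}(x,y)\setminus\{x,y\}.$$

PROOF. $H(x,y\mid Z')$ is a subgraph of $H(x,y\mid Z)$. □

2.4. *Marginalizing.* A finite mixed graph is a *maximal ancestral graph* (MAG) if no bi-directed edge joins a vertex to one of its ancestors and every nonadjacent pair can be separated.

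For a mixed graph $\mathcal G$ and a set $W$ of its vertices, define a graph $\mathcal M(\mathcal G,W)$ on $W$ as follows. Two vertices $x,y$ are adjacent if no subset of $W$ separates them in $\mathcal G$. The edge is $x\to y$ if $x\in\mathrm{an}(y)$ in $\mathcal G$, and $x\leftrightarrow y$ if neither vertex is an ancestor of the other. When $\mathcal G$ is finite, $\mathcal M(\mathcal G,W)$ is a MAG with the same separations within $W$ as $\mathcal G$. This is [19], Theorem 4.18 and Corollary 4.19, applied after replacing each bi-directed edge by a latent common parent.

LEMMA 2.4. *Let $\mathcal G$ be a time series graph and $W$ any set of its vertices. Then $\mathcal M=\mathcal M(\mathcal G,W)$ has the same separations within $W$ as $\mathcal G$, and every finite induced subgraph of $\mathcal M$ is a MAG.*

PROOF. Let $\mathcal G^k$ and $W^k$ be the restrictions of $\mathcal G$ and $W$ to depths in $[-k,k]$, and put $\mathcal M^k=\mathcal M(\mathcal G^k,W^k)$. By Definition 2.1(c), ancestor relations in $\mathcal G^k$ agree with those in $\mathcal G$.

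For $Z\subseteq W$, the pruned graphs of $\mathcal G^k$ for $(x,y\mid Z\cap W^k)$ increase with $k$, and their union is $H(x,y\mid Z)$. Thus an $m$-connection holds in $\mathcal G$ if and only if it holds in some $\mathcal G^k$. Taking $Z=W\cap\mathrm{an}(x,y)\setminus\{x,y\}$ and using Corollary 2.3, we see that the $\mathcal M^k$ increase with union $\mathcal M$. An $m$-connection involves finitely many edges, so it holds in $\mathcal M$ if and only if it holds in some $\mathcal M^k$. The first claim now follows from the finite case.

By construction, no bi-directed edge of $\mathcal M$ joins a vertex to an ancestor. A nonadjacent pair is separated in $\mathcal M$ by some $Z$. In an induced subgraph containing the pair, it is separated by the part of $Z$ that remains. □

**3. Markov equivalence.** For $0\le t\le\infty$, the *window* $W_t$ is the set of observed vertices whose depths $d$ satisfy $0\le d\le t$.

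DEFINITION 3.1. Two graphs are *equivalent on $W$* if they have the same separations with $x,y\in W$ and $Z\subseteq W$. They are *Markov equivalent* if they are equivalent on every finite set of observed vertices, or, what is the same, on every finite window. They are *strongly equivalent* if they are equivalent on the set of all observed vertices.

Strong equivalence allows conditioning on the infinite past. The two notions differ (see Section 3.7), and our complexity results cover both.

Let $g(N)$ be the largest least common multiple of positive integers with sum at most $N$. Landau [15] proved that $\log g(N)\sim\sqrt{N\log N}$. Our main result is the following.

THEOREM 3.2. *Consider pairs of time series graphs of size $N$.*

(i) *If both graphs have return time $h$, then they are Markov equivalent if and only if they are equivalent on $W_T$, where $T=22hN^4$.*

(ii) *For arbitrary graphs the same holds with*
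$$T=g(N)^2\{19N^2+3g(N)^2\}=\exp\{(4+o(1))\sqrt{N\log N}\}.$$

(iii) *For every large $N$ there is a pair with maximal lag 1 that is not Markov equivalent, but is equivalent on $W_t$ with $t=\exp\{(1-o(1))\sqrt{N\log N}\}$.*

The proof is completed in Section 3.8.

3.1. *Triples with order.* A path $\langle x,u_1,\dots,u_r,b,y\rangle$ is *discriminating for $b$* if $x$ and $y$ are nonadjacent and each $u_j$ is both a collider on the path and a parent of $y$. We allow $r=0$, which gives an unshielded triple.

Any set $Z$ separating $x$ and $y$ contains all the $u_j$. Indeed, if $u_j$ were the first one missing, then $\langle x,u_1,\dots,u_j,y\rangle$ would be $m$-connecting. Hence, in a finite or infinite graph,

$$b\in Z\iff b\text{ is a noncollider on the path.}\tag{3.1}$$

Following [1], a triple in a MAG has *order* 0 if it is unshielded. It has order at most $k+1$ if it is the last triple of a discriminating path whose other triples have order at most $k$. A triple need not have an order.

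THEOREM 3.3 ([1], Theorem 3.7 and Lemma 3.13). *Suppose that two MAGs have the same adjacencies, and that every triple with order in either graph has the same type in both. Then they have the same separations.*

LEMMA 3.4. *If two MAGs have the same adjacencies but different separations, then some path is discriminating for a vertex $b$ in both, with $b$ a collider in exactly one.*

PROOF. Among triples that differ in type and have an order in one of the graphs, choose one of least order. Such a triple exists by Theorem 3.3. Let $\mathcal M$ be a graph in which it has this order, and let $\mathcal M'$ be the other graph. In $\mathcal M$ the triple ends a discriminating path $\langle x,u_1,\dots,u_r,b,y\rangle$ whose other triples have smaller order. By minimality, the $u_j$ are colliders in $\mathcal M'$ as well.

If every $u_j$ is a parent of $y$ in $\mathcal M'$, we are done. Otherwise, let $u_j$ be the first that is not. Then $\langle x,u_1,\dots,u_j,y\rangle$ is discriminating for $u_j$ in both graphs, and $u_j$ is a collider on it in $\mathcal M'$ only. □

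3.2. *Witnesses.* Let $\mathcal G_1,\mathcal G_2$ be time series graphs, and let $W$ be a set of observed vertices. For distinct $x,y\in W$, put
$$A_i=W\cap\mathrm{an}_{\mathcal G_i}(x,y)\setminus\{x,y\}.$$

DEFINITION 3.5. A *witness on $W$* consists of $x,y$ and a set $B\subseteq A_1\setminus A_2$ with $|B|\le1$, such that:

(a) $x$ and $y$ are $m$-connected given $A_1\setminus B$ in $\mathcal G_1$;

(b) $x$ and $y$ are separated by $A_2$ in $\mathcal G_2$.

We denote the pruned graphs for (a) and (b) by $H_1$ and $H_2$. The vertex set of $H_i$ is $\mathrm{an}_{\mathcal G_i}(x,y)$.

PROPOSITION 3.6. *$\mathcal G_1$ and $\mathcal G_2$ fail to be equivalent on $W$ if and only if, possibly after interchanging them, there is a witness on $W$.*

PROOF. (*if*) Were the graphs equivalent, $A_2$ would separate $x$ and $y$ in $\mathcal G_1$. By Corollary 2.3, so would $A_1\setminus B$, contrary to (a).

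(*only if*) Put $\mathcal M_i=\mathcal M(\mathcal G_i,W)$. By Corollary 2.3, $A_i$ separates $x$ and $y$ in $\mathcal G_i$ whenever they are nonadjacent in $\mathcal M_i$. So a pair adjacent in only one $\mathcal M_i$ gives a witness with $B=\varnothing$.

Suppose then that the adjacencies agree. By Lemma 2.4, some pair is $m$-connected given some $Z$ in one $\mathcal M_i$ and separated by $Z$ in the other. Take a finite set containing an $m$-connecting path, together with directed paths from its colliders to $Z$. The subgraphs induced by this set are MAGs with different separations.

Lemma 3.4 supplies a path, between $x$ and $y$ say, that is discriminating for $b$ in both subgraphs, and hence in both $\mathcal M_i$. Number the graphs so that $b$ is a noncollider in $\mathcal M_1$. By (3.1), $b\in A_1\setminus A_2$, and $A_1\setminus\{b\}$ does not separate $x$ and $y$ in $\mathcal M_1$. Take $B=\{b\}$. □

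Definition 3.5 is symmetric in $x$ and $y$, and involves no vertex above both. After a translation we may therefore assume that $y$ has depth 0, and we then call the witness *normalized*. Normalizing does not lengthen a finite window. It turns a witness on the set of all observed vertices into one on $W_\infty$.

3.3. *Periodicity of ancestors.*

LEMMA 3.7. *For a time series graph of size $N$, there is a positive integer $q\le g(N)$ such that, for all $v\in O$, $w\in V$ and $d\ge N^2$,*
$$w(d)\in\mathrm{an}(v(0))\iff w(d+q)\in\mathrm{an}(v(0)).$$
*If the graph has return time $h$, then this equivalence also holds with $q=h$.*

PROOF. Form a digraph on $V\times\{0,\dots,p-1\}$ with two kinds of arc. For $j\ge1$ there is an arc from $(w,j)$ to $(w,j-1)$. For $1\le j\le p$ there is an arc from $(w,0)$ to $(w',j-1)$ whenever $w'(j)$ is a parent of a depth-0 ancestor of $w(0)$.

Split a directed path at its edges of positive lag. This shows that $w(d)\in\mathrm{an}(v(0))$ if and only if there is a walk of length $d$ from $(v,0)$ to some $(w',0)$ with $w(0)\in\mathrm{an}(w'(0))$.

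The Boolean adjacency matrix $E$ of a digraph on $N$ vertices satisfies $E^{d+q}=E^d$ for $d\ge(N-1)^2+1$, where $q$ is the least common multiple of the periods of the strong components that contain a cycle [20]. These periods sum to at most $N$, which proves the first claim.

For the second, let $R_d=\{w:w(d)\in\mathrm{an}(v(0))\}$. Return time $h$ gives $R_d\subseteq R_{d+h}$ for all $d$. For $d\ge N^2$ we then have $R_d\subseteq R_{d+h}\subseteq R_{d+hq}=R_d$. □

3.4. *Periodic undirected graphs.* A *strip graph* is an undirected graph whose vertices are among the $v(d)$ and whose edges join depths differing by at most $p$. For an interval $I$, let $H[I]$ be the subgraph of $H$ induced by the depths in $I$. The *cut* $C(d)$ consists of the $N$ vertices with depths in $[d,d+p-1]$. A connected subgraph with vertices at depths $d_1\le d_2$ meets $C(d)$ whenever $d_1\le d\le d_2$.

In this section and the next, $P$ is a strip graph invariant under translation by $q$, and $\ell=pq$. A component of $P$ is *long* if it contains two vertices whose depths differ by at least $N\ell$.

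LEMMA 3.8.

(i) *Vertices of $C(d)$ that are connected in $P[d,\infty)$ are connected in $P[d,d+p-1+N\ell]$.*

(ii) *If $a'-a\ge p$, then vertices of $P[a,a']$ that are connected in $P$ are connected in $P[a-N\ell,a'+N\ell]$.*

(iii) *$P$ has at most $N$ long components.*

PROOF. (i) Put $F_j=P[d,d+p-1+j\ell]$, and partition the vertices of $P$ in $C(d)$ by connectivity in $F_j$. The graph $F_{j+1}$ is the union of $F_1$ and a translate of $F_j$, which overlap only in $C(d+\ell)$. Thus each partition determines the next by a rule that does not depend on $j$. The partitions become coarser and have at most $N$ classes, so they are constant for $j\ge N$.

(ii) Each excursion of a path below depth $a'$ starts and ends in $C(a'-p+1)$. Replace it using (i). Treat excursions above depth $a$ symmetrically.

(iii) A long component meets $C(d+j\ell)$ for some $d$ and all $j=0,\dots,N$. Its $N+1$ translates by $-j\ell$ are components meeting $C(d)$, so two of them coincide. The component is therefore invariant under a nonzero translation, and meets every cut. At most $N$ components can do this. □

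Translation by $q$ permutes the long components. The *period* of a long component is the length of its cycle in this permutation. Each period is at most $N$, and their least common multiple is at most $g(N)$.

3.5. *Splicing a connecting path.* Suppose that a strip graph $H$ coincides with $P$ on $[a-N\ell,a'+N\ell]$, where $a'-a\ge(N+2)\ell$. Let $Q$ be a multiple of $q$, of either sign, with $a'-a-Q\ge(N+2)\ell$. Define $H^Q$ by shortening the periodic stretch by $Q$. That is, $H^Q$ coincides:

- with $H$ at depths less than $a+p$;
- with $P$ on $[a-N\ell,\ a'-Q+N\ell]$;
- with the translate of $H$ by $-Q$ at depths greater than $a'-Q-p$.

Put $z^Q=z$ if $z$ is above depth $a$. If $z$ is below depth $a'$, let $z^Q$ be its translate by $-Q$. Note that $(H^Q)^{-Q}=H$.

Let $\pi$ be a path in $H$ from $y$ to $x$, neither of which has depth in $[a,a']$. An *inner section* of $\pi$ is a maximal section with all depths in $[a,a']$. Each end of an inner section lies in the *upper cut* $C(a)$ or the *lower cut* $C(a'-p+1)$. An inner section with one end in each is a *crossing*, directed upward or downward. A crossing lies in a long component of $P$, and we give it the period of that component.

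An upward crossing and the next downward crossing are *redundant* if the whole section of $\pi$ from the start of the first to the end of the second is a path in $P$.

LEMMA 3.9. *If $Q/q$ is divisible by the period of every crossing of $\pi$ that is not redundant, then $x^Q$ and $y^Q$ are connected in $H^Q$.*

PROOF. Treat the section spanned by a redundant pair as a single inner section, with both ends in the lower cut. Of the remaining parts of $\pi$, keep those above $[a,a']$ and translate those below by $-Q$, including the edges that join them to the cuts. All these parts lie in $H^Q$.

It remains to reconnect the images of the two ends of each inner section. They have depths in $[a,a'-Q]$, so by Lemma 3.8(ii) it suffices that they be connected in $P$. The original ends are connected in $P$. If both lie in the same cut, then neither or both have been translated, and the images are connected. Otherwise the section is a crossing whose component is invariant under translation by $Q$, and again the images are connected. □

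3.6. *Short witnesses.* The *span* of a normalized witness on $W_t$ is $t$ if $t$ is finite. If $t=\infty$, it is the greatest depth in $\{x\}\cup B$.

PROPOSITION 3.10. *Let $T$ be as in Theorem 3.2(i) or (ii), under the corresponding hypothesis. If there is a normalized witness on a finite window, then there is one of span at most $T$. The same holds for normalized witnesses on $W_\infty$.*

PROOF. In case (i), put $q=h$ and $M=N^4$. In case (ii), let $q$ be the least common multiple of the two numbers given by Lemma 3.7, and put $M=g(N)^2$. In both cases $T\ge q(19N^2+3M)$. Take a witness of the given kind with least span, and suppose that the span exceeds $T$.

Let $s$ be the depth of $x$. From the depths between 0 and the span, remove $[0,N^2]$, $[s,s+N^2]$ and the depth of the vertex in $B$, if any. At most three intervals remain. Together they contain more than $15qN^2+3qM\ge3\{(3N+2)\ell+qM\}$ depths. So one of them contains an interval
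$$J=[a-N\ell,\ a'+N\ell],\qquad a'-a=(N+2)\ell+qM.$$

By Lemma 3.7, the vertex set of $H_i$ is $q$-periodic on $J$. Its conditioned vertices there are exactly its observed vertices. Hence $H_i$ coincides on $J$ with a strip graph $P_i$ invariant under translation by $q$. The edges of $P_i$ are all edges of $\mathcal G_i$ between its vertices, except directed edges out of observed vertices.

Let $Q\le qM$ be a multiple of $q$, of either sign. We claim that $x^Q,y,B^Q$ on $W_{t-Q}$ have pruned graphs $H_1^Q$ and $H_2^Q$, and satisfy the inclusion required in Definition 3.5. Indeed, by Lemma 3.7, splicing leaves the set of ancestors of $y$ unchanged. The same is true for $x$ if it is above $J$. If $x$ is below $J$, its ancestors move with it.

We therefore reach a contradiction on finding such a $Q>0$ for which $x^Q$ and $y$ are connected in $H_1^Q$ but not in $H_2^Q$.

*Case* (ii). Let $m_i\le g(N)$ be the least common multiple of the periods of the long components of $P_i$, and take $Q=qm_1m_2$. Lemma 3.9 gives a connection in $H_1^Q$. A connection in $H_2^Q$ would give one in $H_2$, by the same lemma with $-Q$.

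*Case* (i). Now $\mathrm{an}_{\mathcal G_i}(x,y)$ is closed under increasing depth by $h$. So every vertex of $H_i$ of depth at most $a'$ has a translate by a multiple of $h$ in $H_i[J]$, and is a vertex of $P_i$. Consequently:

$(*)$ Every edge of $H_i[0,a']$ belongs to $P_i$, unless it is directed out of a vertex in $\{x,y\}\cup B$. For $i=2$, the set $B$ can be omitted.

Take a path from $y$ to $x$ in $H_1$. Its crossings alternate in direction, beginning downward. Pair each upward crossing with the next downward one. The section spanned by a pair has depths at most $a'$ and contains neither $x$ nor $y$. Since $|B|\le1$, at most one such section meets $B$. By $(*)$, all other pairs are redundant.

The crossings left over are the first, at most one pair and, if $x$ is above $J$, the last. Let $m_1$ be the product of their periods. Then $m_1\le N^3$ if $x$ is below $J$, and $m_1\le N^4$ otherwise. By Lemma 3.9, there is a connection in $H_1^Q$ whenever $hm_1$ divides $Q$.

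Suppose that $x$ is below $J$. Let $m_2$ be the period of the component of $y$ in $P_2$ if that component is long, and put $m_2=1$ otherwise. Take $Q=hm_1m_2\le qM$. Since $x^Q$ is deeper than $y$, the vertex $y$ has no child in $\mathrm{an}_{\mathcal G_2}(x^Q,y)$. Thus $H_2^Q[0,a'-Q]$ is a subgraph of $P_2$. On a path from $y$ to $x^Q$ in $H_2^Q$, all crossings but the first would be redundant, and the first would have period $m_2$. Lemma 3.9 with $-Q$ would then connect $x$ and $y$ in $H_2$. So there is no such path.

Suppose instead that $x$ is above $J$, and take $Q=hm_1\le qM$. Assume that $x$ and $y$ are connected in $H_2^Q$. By Lemma 3.9, they stay connected when the periodic stretch is lengthened by $h$ times a large common multiple of all the periods of $P_2$. They are then $m$-connected in $\mathcal G_2$ given $W_{t'}\cap\mathrm{an}_{\mathcal G_2}(x,y)\setminus\{x,y\}$ for some $t'\ge t$. This set contains $A_2$, contradicting Corollary 2.3. □

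3.7. *Graphs that simulate automata.* All our lower bounds use one construction. For use in Section 4.1, we index vertices by points $z$ of $\mathbb Z$ or $\mathbb Z^2$, with depth as the first coordinate. Every edge is included together with all its translates.

Begin with a directed graph on a childless series $y$ and some *clock* series. The *region* of a clock $c$ is $\{z:c(z)\in\mathrm{an}(y(0))\}$. We require one clock $c_*$ to have a region $\Omega$ that contains 0 and all other regions, is connected under unit steps, and is finite at each depth.

An *automaton* has finitely many states, among them *start* and *accept*, and finitely many *rules* $\tau=(\sigma,R,\delta,\sigma')$. Here $\sigma\ne\mathit{accept}$ and $\sigma'$ are states, $R$ is a union of regions, and $\delta$ is a point of nonnegative depth. Distinct rules with the same $\sigma$ have disjoint sets $R$. The rule moves the configuration $(\sigma,z)$ to $(\sigma',z+\delta)$ if $z\in R$ and $z+\delta\in\Omega$.

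The *run* begins at $(\mathit{start},0)$. It *accepts* if it reaches the state *accept*, and *rejects* if it stops in another state. It may also continue forever.

Form $\mathcal G$ by adding a series $x$, a series for each state and for each rule, and these edges:

- $\sigma(z)\to c_*(z)$ for each state $\sigma$;
- $\tau(z)\to c(z)$ for each rule $\tau$ and each clock $c$ whose region is used to form its set $R$;
- $\sigma(z)\leftrightarrow\tau(z)\leftrightarrow\sigma'(z+\delta)$ for each rule;
- $\mathit{accept}(z)\leftrightarrow\mathit{accept}(z+e)$ for each unit vector $e$;
- $x(z)\to\mathit{start}(z)$ and $\mathit{accept}(z)\leftrightarrow y(z)$.

Form $\mathcal G^+$ by also adding $x(z)\to y(z)$. All series are observed. Note that $\sigma(z)\in\mathrm{an}(y(0))$ exactly when $z\in\Omega$, and $\tau(z)\in\mathrm{an}(y(0))$ exactly when $z\in R$.

LEMMA 3.11.

(i) *If the run accepts, then $\mathcal G$ and $\mathcal G^+$ are strongly equivalent.*

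(ii) *If the run reaches a depth greater than $t$, then they are equivalent on the set of vertices with depths in $[0,t]$.*

(iii) *If the run does not accept, then they are not strongly equivalent. If it rejects, then they are not Markov equivalent.*

PROOF. Since $x(z)\in\mathrm{an}(y(z))$ in $\mathcal G$, the two graphs have the same ancestor relations. Their pruned graphs for any $(u,w\mid Z)$ thus differ only in the edges between $x(z)$ and $y(z)$ for which $y(z)$ is present and $x(z)\notin Z$. For (i) and (ii), it suffices to connect the ends of each such edge in the pruned graph of $\mathcal G$.

All ancestors of $y(z)$ are present, and bi-directed edges between them are never deleted. So the run, translated by $z$, traces a walk $x(z)\to\mathit{start}(z)\leftrightarrow\cdots$ in the pruned graph. Also, $\mathit{accept}(z')$ is connected to $y(z)$ for every $z'\in z+\Omega$. This proves (i).

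In (ii), the childless vertex $y(z)$ must belong to $\{u,w\}\cup Z$, so $z$ has nonnegative depth. The walk therefore reaches some $\sigma(z')$ of depth greater than $t$. No vertex at that depth is in $Z$. Hence $\sigma(z')\to c_*(z')\leftarrow\mathit{accept}(z')$ survives pruning and completes the connection.

For (iii), let $K$ be the set of vertices reachable from $\mathit{start}(0)$ by bi-directed edges within $\mathrm{an}(y(0))$. In this set of ancestors, a rule vertex can link only a configuration and its successor. Successors are unique, so any two configurations linked through rule vertices have runs that merge. Thus $K$ contains no *accept* vertex, and consists of state and rule vertices. The only directed edges into $K$ are of the form $x(z)\to\mathit{start}(z)$. Put
$$Z=K\cup\{x(z):z\ne0,\ \mathit{start}(z)\in K\}\subseteq\mathrm{an}(y(0)).$$
In the pruned graph $H(x(0),y(0)\mid Z)$ of $\mathcal G$, the component of $x(0)$ is $K\cup\{x(0)\}$. So $Z$ separates in $\mathcal G$ a pair that is adjacent in $\mathcal G^+$.

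If the run rejects at depth $D$, then every configuration in $K$ leads to the same final configuration, and so has depth at most $D$. In this case $Z$ is finite. □

In particular, a run of unbounded depth gives graphs that are Markov equivalent but not strongly equivalent.

For time series we use the following clocks. Given a modulus $m$, take series $c_{m,r}$ for the residues $r$ modulo $m$, with edges
$$c_{m,r+1}(d+1)\to c_{m,r}(d),\qquad c_{m,0}(d)\to y(d).\tag{3.2}$$
The region of $c_{m,r}$ is $\{d\ge0:d\equiv r \pmod m\}$, and we put $c_*=c_{1,0}$. If every $\delta$ is 0 or 1, then $\mathcal G$ and $\mathcal G^+$ have maximal lag 1.

3.8. *The length of the window.*

PROOF OF THEOREM 3.2. If the graphs are not Markov equivalent, then Propositions 3.6 and 3.10 give a witness on some $W_t$ with $t\le T$. So they are not equivalent on $W_T$. The converse is immediate, and (i) and (ii) follow.

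For (iii), let $m_1,\dots,m_k$ be the first $k$ primes. Besides *accept*, use states $\sigma_1=\mathit{start},\sigma_2,\dots,\sigma_{k+1}$. For $j\le k$, the configuration $(\sigma_j,d)$ moves to $(\sigma_{j+1},d)$ if $d\equiv-1\pmod{m_j}$, and to $(\sigma_1,d+1)$ otherwise. The state $\sigma_{k+1}$ has no rule.

The run rejects at depth $D=m_1\cdots m_k-1$. By Lemma 3.11, the two graphs are equivalent on $W_{D-1}$ but are not Markov equivalent. They have $\sum_jm_j+3k+5$ series. Choose the largest $k$ for which this is at most $N$, and pad with isolated series. The prime number theorem gives $N\sim m_k^2/(2\log m_k)$ and $\log D\sim m_k$. Hence $\log D\sim\sqrt{N\log N}$. □

COROLLARY 3.12. *Among graphs with given observed series, at most $n$ series in all, maximal lag $p$ and return time 1, the Markov equivalence class of $\mathcal G$ is determined by that of the finite MAG $\mathcal M(\mathcal G,W_T)$, where $T=22(np)^4$.*

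Thus, for a process faithful to such a graph, the conditional independences in one window of polynomial length determine those in every finite window.

**4. Related work and computational complexity.** The two closest earlier results on time series graphs are as follows.

THEOREM 4.1 [10]. *For a time series graph $\mathcal G$ and a finite window $W_t$, the graph $\mathcal M(\mathcal G,W_t)$ can be computed in finite time.*

Together with any test for finite MAGs [1, 12, 23], this decides equivalence on each fixed window. Gerhardus [8] characterizes the MAGs that arise and studies their equivalence classes. Testing successively longer windows detects nonequivalence, but does not terminate on equivalent graphs.

THEOREM 4.2 [13]. *In a periodic causal graph of size $N$ and maximal lag $p$, identifiability of the effect of $X$ on $Y$ can be decided by looking at most $p\,2^N(N+1)^{2N+2}$ steps before $X$.*

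This concerns identification in one graph rather than equivalence of two. The idea of cutting out a time segment and rejoining the ends is taken from its proof, where the segment is found by the pigeonhole principle. Our bounds instead use the permutation of long components and, in the polynomial case, the restriction $|B|\le1$ obtained from triples with order.

Lemma 3.4 can also be read from the criterion of Spirtes and Richardson [21]. A different reduction of finite equivalence to sets of at most three vertices is due to Hu and Evans [12]. The use of cycles of prime length, and of Landau's function, is familiar from unary automata [4]. Graphs with one vertex per process, under asymmetric separation criteria, are treated in [14, 17, 18]. Those graphs are finite and do not resolve lags, so their equivalence problems differ from ours.

The following is proved in the Appendix.

THEOREM 4.3. *For time series graphs of size $N$ and return time $h$, Markov equivalence can be decided in time polynomial in $N$ and $h$. For general time series graphs, with input size measured by $N$, it is PSPACE-complete, even for graphs of maximal lag 1 that differ only in one edge and its translates. Both statements also hold for strong equivalence.*

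We have not determined the best constant in the exponent of the general window bound, which lies between 1 and 4. Nor do we claim that the power $N^4$ is optimal.

4.1. *Space-time graphs.* A *space-time graph* has vertices $v(d,i)$ with $(d,i)\in\mathbb Z^2$. It is a mixed graph invariant under all translations, with finitely many edges up to translation, and with no directed edge pointing backward in time. Equivalence is defined by sets of observed vertices, as in Definition 3.1.

THEOREM 4.4. *Markov equivalence and strong equivalence of space-time graphs are undecidable.*

PROOF. A FRACTRAN program is a list of positive fractions $n_j/m_j$ in lowest terms, together with a positive integer $n_0$. Starting from $n_0$, the current integer is multiplied by the first fraction whose denominator divides it. The program halts if there is none. Halting is undecidable [5]. Multiplying all numerators by a prime larger than every denominator does not change which fractions are used, so we may assume that $n_j>m_j$.

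Let $z_0$ have nonnegative depth, and let $z_1,z_2$ have positive depth. The edges
$$c(z+z_0)\to y(z),\qquad c(z+z_1)\to c(z),\qquad c(z+z_2)\to c(z)$$
give a clock with region $z_0+\mathbb Nz_1+\mathbb Nz_2$, where $0\in\mathbb N$ and $z_1=z_2$ is allowed. In this way we obtain $\Omega=\{(d,i):0\le i\le d\}$ and its subsets $\{i<d\}$, $\{i=d\}$ and $\{i>0\}$. We also obtain $\{i=0,\ d\equiv r\}$ for each residue $r$ modulo $\prod_jm_j$.

From *start*, the automaton moves by $(n_0,0)$ and enters a state $\sigma$. Its other rules are these:

- In state $\sigma$ with $i>0$, move by $(0,-1)$.
- In state $\sigma$ with $i=0$, enter $\sigma_j$, where $j$ is the first index with $m_j\mid d$. If there is no such index, no rule applies.
- In state $\sigma_j$ with $i<d$, move by $(n_j-m_j,\ n_j)$.
- In state $\sigma_j$ with $i=d$, enter $\sigma$.

Each move in state $\sigma_j$ lowers $d-i$ by $m_j$. So from $(d,0)$ the run reaches the diagonal at depth $dn_j/m_j$, and then returns to $i=0$ at that depth. It rejects if the program halts, and has unbounded depth otherwise. By Lemma 3.11, the graphs are Markov equivalent if and only if the program does not halt.

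If we add a rule that enters *accept* when no fraction applies, then the graphs are strongly equivalent if and only if the program halts. □

## APPENDIX

The procedure in Table A.1 searches for a normalized witness. To test strong equivalence, take $t=\infty$ only, and restrict $x$ and $B$ to $W_T$.

TABLE A.1. *The algorithm* **Compare**$(\mathcal G_1,\mathcal G_2)$

| | |
|---|---|
| **Input:** | two time series graphs, and $T$ as in Theorem 3.2(i) or (ii) |
| **Output:** | whether the graphs are Markov equivalent |
| 1 | `for` both orderings of the graphs and each $t\le T$: |
| 2 | `for each` $y\in W_0$, $x\in W_t\setminus\{y\}$ and $B\subseteq A_1\setminus A_2$ with at most one element: |
| 3 | `if` $x,y$ are connected in $H_1[0,2T]$ but not in $H_2[0,2T]$, `return` FALSE; |
| 4 | after both loops, `return` TRUE. |

PROPOSITION A.1. *Both versions of* **Compare** *are correct. They can be run in time polynomial in $N$ and $T$, or in space polynomial in $N$ and $\log T$.*

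PROOF. By Propositions 3.6 and 3.10, only the truncation in line 3 needs justification. From depth $d=T+N^2+1$ on, $H_i$ coincides with a strip graph invariant under translation by $q$. By Lemma 3.8(i), each excursion of a path below $C(d)$ can be replaced by one of depth at most $d+p-1+N\ell\le2T$.

There are polynomially many candidates in $N$ and $T$. Ancestry and connectivity are reachability questions in graphs with $O(NT)$ vertices. They can be answered in polynomial time or, by Savitch's theorem, in space polynomial in $N$ and $\log T$. □

The reduction below uses Barrington's construction [2], in the manner of Cai and Furst [3]. Reading a counter through its residues follows Göller and Lohrey [11].

PROPOSITION A.2. *From a quantified Boolean formula $\Phi$ one can construct, in polynomial time, clocks of the form (3.2) and an automaton with all $\delta\in\{0,1\}$ whose run accepts if $\Phi$ is true and rejects otherwise.*

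PROOF. We may take $\Phi=\exists a_1\forall a_2\cdots\forall a_k\,\varphi$, with $k$ even and $\varphi$ in conjunctive normal form. For a binary string $a$, put $F(a)=\varphi(a)$ if $|a|=k$, and $F(a)=\neg(F(a0)\wedge F(a1))$ if $|a|<k$. The value of $F$ on the empty string is the value of $\Phi$.

In $S_5$, some commutator of 5-cycles is a 5-cycle [2], and all 5-cycles are conjugate. So for each 5-cycle $\gamma$ we can fix 5-cycles $\alpha,\beta$ with $\alpha\beta\alpha^{-1}\beta^{-1}=\gamma^{-1}$.

We define words $w(a,\gamma)$ over $S_5$, of length $4^{k-|a|}$, whose product is $\gamma$ if $F(a)$ is true and the identity otherwise. For $|a|=k$, the word is the single letter required. For $|a|<k$, take
$$w(a0,\alpha)\,w(a1,\beta)\,w(a0,\alpha^{-1})\,w(a1,\beta^{-1})$$
and multiply its last letter on the right by $\gamma$. The product is the identity if $F(a0)$ and $F(a1)$ are both true, and $\gamma$ otherwise.

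Fix one such word $w$ for the empty string, and number its letters from 0. Letter $d$ can be computed with $O(\log|\Phi|)$ bits of memory from the base-4 digits of $d$. Each digit selects one of the four blocks, so it determines one bit of $a$ and the next 5-cycle. The factor that multiplies the last letter of the current block is a single element of $S_5$, updated as the digits are read. Finally, $\varphi(a)$ is evaluated by rereading digits as needed.

The digits can in turn be recovered from residues. Let $m_1,\dots,m_{2k}$ be the first $2k$ primes, with product $\Pi\ge4^k$. Let $e(i,r)\in[0,\Pi)$ be congruent to $r$ modulo $m_i$ and to 0 modulo the other primes. For $0\le d<4^k$,
$$d=\sum_i e(i,\ d\bmod m_i)-j\Pi,$$
where $j<2k$ is the largest integer for which the right-hand side is nonnegative. The binary expansions of all the $e(i,r)$ and $j\Pi$ can be tabulated in polynomial time. For any $j$, column-by-column arithmetic finds the sign or a given digit of the right-hand side, while storing only indices and a carry of size $O(k)$.

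We thus have a deterministic procedure, with fixed tables and $O(\log|\Phi|)$ bits of memory, that accesses $d$ only by querying a residue or adding 1. It multiplies together the letters $d=0,\dots,4^k-1$ of $w$, then stops, accepting if the product is not the identity. Its polynomially many memory configurations are the states of the automaton, and its steps are the rules. □

PROOF OF THEOREM 4.3. The upper bounds follow from Proposition A.1 with the two values of $T$. For hardness, apply the construction of Section 3.7 to the automaton of Proposition A.2. The graphs have polynomial size and maximal lag 1, and differ only in the edges $x(d)\to y(d)$. By Lemma 3.11, they are strongly equivalent if $\Phi$ is true, and are not even Markov equivalent if $\Phi$ is false. □

## REFERENCES

[1] ALI, R. A., RICHARDSON, T. S. and SPIRTES, P. (2009). Markov equivalence for ancestral graphs. *Ann. Statist.* **37** 2808–2837.

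[2] BARRINGTON, D. A. (1989). Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. System Sci.* **38** 150–164.

[3] CAI, J.-Y. and FURST, M. (1991). PSPACE survives constant-width bottlenecks. *Internat. J. Found. Comput. Sci.* **2** 67–76.

[4] CHROBAK, M. (1986). Finite automata and unary languages. *Theoret. Comput. Sci.* **47** 149–158.

[5] CONWAY, J. H. (1987). FRACTRAN: A simple universal programming language for arithmetic. In *Open Problems in Communication and Computation* 4–26. Springer, New York.

[6] DARWICHE, A. (2009). *Modeling and Reasoning with Bayesian Networks.* Cambridge Univ. Press.

[7] ENTNER, D. and HOYER, P. O. (2010). On causal discovery from time series data using FCI. In *Proc. 5th European Workshop on Probabilistic Graphical Models.*

[8] GERHARDUS, A. (2024). Characterization of causal ancestral graphs for time series with latent confounders. *Ann. Statist.* **52** 103–130.

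[9] GERHARDUS, A. and RUNGE, J. (2020). High-recall causal discovery for autocorrelated time series with latent confounders. *Adv. Neural Inf. Process. Syst.* **33**.

[10] GERHARDUS, A., WAHL, J., FALTENBACHER, S., NINAD, U. and RUNGE, J. (2023). Projecting infinite time series graphs to finite marginal graphs using number theory. arXiv:2310.05526.

[11] GÖLLER, S. and LOHREY, M. (2013). Branching-time model checking of one-counter processes and timed automata. *SIAM J. Comput.* **42** 884–923.

[12] HU, Z. and EVANS, R. J. (2020). Faster algorithms for Markov equivalence. In *Proc. 36th Conference on Uncertainty in Artificial Intelligence.*

[13] JAHN, E., KARNIK, K. and SCHULMAN, L. J. (2025). Causal identification in time series models. arXiv:2504.20172.

[14] KEMPF, S., KILBERTUS, N. and MANTEN, G. (2026). Markov-equivalent conditional independence graphs on path spaces. arXiv:2611.20877.

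[15] LANDAU, E. (1903). Über die Maximalordnung der Permutationen gegebenen Grades. *Arch. Math. Phys.* (3) **5** 92–103.

[16] MALINSKY, D. and SPIRTES, P. (2018). Causal structure learning from multivariate time series in settings with unmeasured confounding. In *Proc. 2018 ACM SIGKDD Workshop on Causal Discovery.*

[17] MOGENSEN, S. W. (2023). Weak equivalence of local independence graphs. arXiv:2302.12541.

[18] MOGENSEN, S. W. and HANSEN, N. R. (2020). Markov equivalence of marginalized local independence graphs. *Ann. Statist.* **48** 539–559.

[19] RICHARDSON, T. and SPIRTES, P. (2002). Ancestral graph Markov models. *Ann. Statist.* **30** 962–1030.

[20] SCHWARZ, Š. (1970). On the semigroup of binary relations on a finite set; On a sharp estimation in the theory of binary relations on a finite set. *Czechoslovak Math. J.* **20** 632–679; 703–714.

[21] SPIRTES, P. and RICHARDSON, T. (1997). A polynomial time algorithm for determining DAG equivalence in the presence of latent variables and selection bias. In *Proc. 6th International Workshop on Artificial Intelligence and Statistics.*

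[22] VERMA, T. and PEARL, J. (1990). Equivalence and synthesis of causal models. In *Proc. 6th Conference on Uncertainty in Artificial Intelligence.*

[23] WIENÖBST, M., BANNACH, M. and LIŚKIEWICZ, M. (2022). A new constructive criterion for Markov equivalence of MAGs. In *Proc. 38th Conference on Uncertainty in Artificial Intelligence.*
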